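\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\image}{\textup{i}}
\newcommand{\ddbar}{\image\partial\overline{\partial}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

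\begin{document}

\title[Sharp logarithmic Bogomolov--Sommese theorems]{Sharp logarithmic Bogomolov--Sommese theorems for flat bundles and for non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the logarithmic Bogomolov--Sommese vanishing theorem for the numerical dimension in two directions, and both extensions are sharp. First, let $L$ be a pseudo-effective line bundle on a compact K\"ahler manifold and $H$ the Deligne extension of a flat bundle of rank $r$ with quasi-unipotent local monodromy. We show that logarithmic $p$-forms with values in $H\otimes L^{-1}$ vanish for $p\leq\nd(L)-r$. Second, we prove the vanishing for all $p<\nd(L)$ on any compact complex manifold that maps onto the K\"ahler manifold with relative dimension at most two. This fails in relative dimension three.
\end{abstract}

\maketitle

\section{Introduction}

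A line bundle that embeds in a sheaf of logarithmic $p$-forms cannot be positive in more than $p$ directions. The first result of this kind is due to Bogomolov and Sommese.

\begin{theorem}[\cite{Bog78,SS85}]\label{Theorem:BS}
Let $D$ be a reduced simple normal crossing divisor on a projective manifold $X$, and let $L$ be a line bundle of Kodaira--Iitaka dimension $\kappa(L)$. Then
\[
H^0(X,\Omega^p_X(\log D)\otimes L^{-1})=0\quad\text{for } p<\kappa(L).
\]
\end{theorem}

Graf \cite{Gra15} extended this to log canonical pairs. For $D=0$, Mourougane \cite{Mou98} (for nef $L$) and Boucksom \cite{Bou02a} replaced $\kappa(L)$ by the numerical dimension $\nd(L)$ and allowed $X$ to be K\"ahler; see also \cite{Wu20}. The logarithmic case was settled recently by Li, Meng, Pang, Qing and Zhou.

\begin{theorem}[{\cite[Theorem~1.3]{LMPQZ26}}]\label{Theorem:LMPQZ}
Let $D$ be a reduced simple normal crossing divisor on a compact K\"ahler manifold $X$, and let $L$ be a pseudo-effective line bundle. Then
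\[
H^0(X,\Omega^p_X(\log D)\otimes L^{-1})=0\quad\text{for } p<\nd(L).
\]
\end{theorem}

We ask what remains of Theorem~\ref{Theorem:LMPQZ} when the forms have coefficients in a local system, and when $X$ is not K\"ahler. The two questions turn out to be closely related. Our first theorem answers the first one.

\begin{theorem}\label{Main Theorem 1}
Let $X$, $D$ and $L$ be as in Theorem~\ref{Theorem:LMPQZ}. Let $H$ be a holomorphic vector bundle of rank $r$ on $X$ with an integrable connection $\nabla:H\to\Omega^1_X(\log D)\otimes H$ whose residues have nonnegative rational eigenvalues. Then
\[
H^0(X,\Omega^p_X(\log D)\otimes H\otimes L^{-1})=0\quad\text{for } p\leq\nd(L)-r.
\]
\end{theorem}

Theorem~\ref{Theorem:LMPQZ} is the case $H=\OO_X$. The theorem applies to every flat bundle on $X$, and to the Deligne extension of every local system on $X\setminus D$ with quasi-unipotent local monodromy. We do not assume that the monodromy is unitary or semisimple, or that $H$ carries a variation of Hodge structure. The range is optimal for all $p$ and $r$ (Example~\ref{Example:Ball}). Serre duality gives the following equivalent form.

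\begin{corollary}
In the situation of Theorem~\ref{Main Theorem 1}, with $n=\dim X$,
\[
H^n(X,\Omega^p_X(\log D)\otimes H^*\otimes L\otimes\OO_X(-D))=0\quad\text{for } p\geq n-\nd(L)+r.
\]
\end{corollary}

The rank enters as in Le Potier's theorem \cite{LeP75}, although the curvature of a Hermitian metric on $H$ has no sign in general. The statement also differs from vanishing theorems of Kodaira--Saito type such as \cite{Ara19}, which concern the hypercohomology of a Higgs complex rather than its individual terms.

In our second theorem there is no metric or cohomological hypothesis on $X$.

\begin{theorem}\label{Main Theorem 2}
Let $D$ be a reduced simple normal crossing divisor on a compact complex manifold $X$. Let $f:X\to Y$ be a surjective holomorphic map onto a compact K\"ahler manifold with $\dim X-\dim Y\leq2$, and let $M$ be a pseudo-effective line bundle on $Y$. Then
\[
H^0(X,\Omega^p_X(\log D)\otimes f^*M^{-1})=0\quad\text{for } p<\nd(M).
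\]
\end{theorem}

Theorem~\ref{Theorem:LMPQZ} is the case $f=\mathrm{id}$. In relative dimension three the conclusion fails in every degree $p\geq1$ (Example~\ref{Example:Three}). As an application, we obtain the optimal bound, in all degrees, on arbitrary compact complex manifolds.

\begin{corollary}\label{Corollary:Universal}
Let $D$ be a reduced simple normal crossing divisor on a compact complex manifold $X$ of dimension $n$, and let $L\to\Omega^p_X(\log D)$ be a nonzero morphism from a line bundle, where $1\leq p\leq n$.
\begin{enumerate}
\item If $L=f^*M$ for a surjection $f$ onto a compact K\"ahler manifold and a pseudo-effective line bundle $M$, then $\nd(M)\leq\max\{p,n-3\}$.
\item In all cases, $\kappa(L)\leq\max\{p,n-3\}$.
\end{enumerate}
Both bounds are attained for all $n$ and $p$.
\end{corollary}

The proofs start from a criterion that bounds the numerical dimension by the degree of a positive form satisfying a differential inequality (Proposition~\ref{Proposition:Criterion}). It combines Demailly's integration by parts \cite{Dem02} with the Monge--Amp\`ere method of \cite{Mou98,Bou02a,LMPQZ26}. From \cite{LMPQZ26} we take the use of a density built from the section and from a weight vanishing on the boundary.

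To treat coefficients, we pass to a system of Hodge bundles by means of Simpson's filtration \cite{Sim10}. The squared norm of a section does not satisfy the required inequality. The main new point is to replace it by forms of higher degree, built from the Newton polynomials of the negative part of the curvature (Proposition~\ref{Proposition:Hodge}). The hardest case of Theorem~\ref{Main Theorem 2} is that of $p\geq2$ and a family of unpolarized two-dimensional tori. It follows from a refinement of Theorem~\ref{Main Theorem 1} in rank four.

We use the Kobayashi--Hitchin correspondence for logarithmic Higgs sheaves (Theorem~\ref{Theorem:KH}). It is due to Mochizuki \cite{Moc06} on projective manifolds, and was extended to compact K\"ahler manifolds in a recent preprint of Jiang and Li \cite{JL26}. This extension is needed only for non-projective $X$ in Theorem~\ref{Main Theorem 1}, and for non-projective $Y$ and relative dimension two in Theorem~\ref{Main Theorem 2}. Corollary~\ref{Corollary:Universal} does not depend on it.

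Section~\ref{Section:Preliminaries} collects the background material. Section~\ref{Section:Proof} contains the proofs of Theorems~\ref{Main Theorem 1} and~\ref{Main Theorem 2}. In Section~\ref{Section:Applications} we prove Corollary~\ref{Corollary:Universal} and give the examples.

\section{Preliminaries}\label{Section:Preliminaries}

All manifolds are connected. Throughout Sections~\ref{Section:Preliminaries} and~\ref{Section:Proof}, $(Y,\omega)$ is a compact K\"ahler manifold of dimension $m$, $B$ is a reduced simple normal crossing divisor on $Y$, and $M$ is a pseudo-effective line bundle on $Y$. We fix a smooth metric on $M$ and write $\alpha=\image\Theta_M$. If $Y$ is projective, we take $\omega$ in an integral class. We shall use the standard fact that an irreducible compact complex space which is finite or projective over $Y$ has a K\"ahler resolution.

\subsection{Logarithmic forms and connections}

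For $(k,0)$-forms $\xi,\eta$ we put
\[
\langle\xi,\eta\rangle=\image^{k^2}\xi\wedge\overline{\eta},\qquad |\xi|^2=\langle\xi,\xi\rangle .
\]
Forms with values in a Hermitian line bundle are paired in the same way, using a unit frame. We have
\begin{equation}\label{Formula:Product}
\langle\xi,\eta\rangle\wedge\langle\xi',\eta'\rangle=\langle\xi\wedge\xi',\eta\wedge\eta'\rangle .
\end{equation}
We call a $(k,k)$-form \emph{positive}, and write $\geq0$, if at each point it is a sum of forms $|\xi|^2$. Products and pullbacks of positive forms are positive.

Let $D$ be a simple normal crossing divisor on a complex manifold $X$, given locally by $z_1\cdots z_l=0$. The \emph{logarithmic frame} consists of the forms $dz_j/z_j$ for $j\leq l$, the forms $dz_j$ for $j>l$, and their conjugates.

\begin{definition}
A smooth function or form on $X\setminus D$ is \emph{moderate} if its coefficients in logarithmic frames are locally $O(|z_1\cdots z_l|^{-\tau})$ for every $\tau>0$.
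\end{definition}

Products of moderate forms are moderate. If $g:X'\to X$ is holomorphic and $g^{-1}(D)$ lies in a simple normal crossing divisor $D'$, then $g^*$ preserves logarithmic forms and moderate forms. A moderate form of top degree becomes locally integrable after multiplication by $|z_1\cdots z_l|^c$, for any $c>0$.

A local system on $Y\setminus B$ with quasi-unipotent local monodromy has a \emph{Deligne extension} \cite{Del70}. This is the vector bundle on $Y$ on which the connection is logarithmic with residue eigenvalues in $[0,1)$. It contains every other logarithmic extension whose residue eigenvalues are nonnegative. If the local monodromy is unipotent, the residues are nilpotent and the real Chern classes vanish \cite[Appendix~B]{EV86}.

\begin{theorem}[{\cite[(2.18), (2.20)]{Ste76}}]\label{Theorem:Steenbrink}
Let $g:Z\to\Delta$ be a proper holomorphic map from a complex manifold onto a disc. Assume that $g$ is a submersion over $\Delta\setminus\{0\}$ and that $Z_0=g^{-1}(0)$ has simple normal crossing support. Then the monodromy of $R^kg_*\CC$ is quasi-unipotent, and $R^kg_*\Omega^\bullet_{Z/\Delta}(\log Z_0)$ is its Deligne extension.
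\end{theorem}

The proof rests on properness and on a local computation along $Z_0$. It uses no K\"ahler metric.

\subsection{Numerical dimension}

Let $T_\delta$ be a positive current with minimal singularities in the class of $\alpha+\delta\omega$. Then $\nd(M)$ is the largest $k$ such that
\[
\inf_{\delta>0}\int_Y\langle T_\delta^k\rangle\wedge\omega^{m-k}>0,
\]
where $\langle T_\delta^k\rangle$ is the non-pluripolar product \cite{BEGZ10}. The second part of the next lemma is a variant of \cite[Lemma~2.4]{LMPQZ26}.

\begin{lemma}\label{Lemma:nd}
Put $\nu=\nd(M)$.
\begin{enumerate}
\item If $g:Y'\to Y$ is a surjective holomorphic map from a compact K\"ahler manifold, then $\nd(g^*M)\geq\nu$.
\item There are constants $c_0,C_0>0$ with the following property. For every $0<\varepsilon\leq1$ there are a modification $\pi:\widetilde Y\to Y$, a K\"ahler form $\gamma$ on $\widetilde Y$, an effective $\mathbb R$-divisor $N$ whose support contains $\pi^{-1}(B)$ and the exceptional set, and a quasi-psh function $\psi$, such that
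\begin{gather*}
\pi^*(\alpha+\varepsilon\omega)+\ddbar\psi=\gamma+[N],\\
\int_{\widetilde Y}\gamma^m\geq c_0\varepsilon^{m-\nu},\qquad
\int_{\widetilde Y}\gamma^q\wedge\pi^*\omega^{m-q}\leq C_0\quad(0\leq q\leq m).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the monotonicity of non-pluripolar masses \cite[Theorem~1.16]{BEGZ10}.

(1) Let $m'=\dim Y'$ and choose a K\"ahler form $\omega'\geq g^*\omega$. The positive current $S=g^*T_\delta+\delta(\omega'-g^*\omega)$ lies in the class of $g^*\alpha+\delta\omega'$, and
\[
\int_{Y'}\langle S^\nu\rangle\wedge\omega'^{\,m'-\nu}\geq
\Bigl(\int_{g^{-1}(y)}\omega'^{\,m'-m}\Bigr)\int_Y\langle T_\delta^\nu\rangle\wedge\omega^{m-\nu}
\]
for general $y$. The right side has a positive lower bound independent of $\delta$.

(2) The volume of the class of $\alpha+\varepsilon\omega$ is at least
\[
\int_Y\bigl\langle(T_{\varepsilon/2}+\tfrac\varepsilon2\omega)^m\bigr\rangle
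\geq(\tfrac\varepsilon2)^{m-\nu}\int_Y\langle T_{\varepsilon/2}^\nu\rangle\wedge\omega^{m-\nu}\geq2c_0\varepsilon^{m-\nu}
\]
for some $c_0>0$. Fujita approximation \cite{Bou02b} gives $\pi,\gamma,N$ such that $\int\gamma^m$ exceeds half of this volume. Subtracting a small multiple of a divisor from the K\"ahler class enlarges the support of $N$ as required, and the $\partial\overline\partial$-lemma gives $\psi$. Finally, fix $C$ with $C\omega\geq\alpha+\omega$. The classes of $\gamma$ and $C\pi^*\omega$ are nef, and $C\pi^*\omega-\gamma$ is pseudo-effective. Hence $\int\gamma^q\wedge\pi^*\omega^{m-q}\leq C^q\int\omega^m$.
\end{proof}

\subsection{Systems of Hodge bundles}

A logarithmic Higgs sheaf is a torsion-free coherent sheaf $G$ with an $\OO_Y$-linear map $\theta:G\to\Omega^1_Y(\log B)\otimes G$ such that $\theta\wedge\theta=0$. Degrees and stability are taken with respect to $\omega$. A metric $h$ on $G|_{Y\setminus B}$, with Chern connection $\nabla_h$ and curvature $\Theta_h$, is \emph{pluriharmonic} if
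\begin{equation}\label{Formula:Hitchin}
\nabla_h\theta=0,\qquad \Theta_h+\theta\wedge\theta^*+\theta^*\wedge\theta=0 .
\end{equation}
If $G$ is locally free, we call $h$ \emph{moderate} when the matrices of $h$ and $h^{-1}$ in local holomorphic frames of $G$ are moderate. The following is the case of trivial parabolic structure of \cite[Theorems~1.4 and~1.7, Remark~1.6]{Moc06} for projective $Y$, and of \cite{JL26} in general.

\begin{theorem}\label{Theorem:KH}
Let $m\geq2$ and let $(G,\theta)$ be a stable reflexive logarithmic Higgs sheaf. Then
\[
2\rk(G)\,\ch_2(G)\cdot\omega^{m-2}\leq c_1(G)^2\cdot\omega^{m-2}.
\]
If $c_1(G)=0$ and $\ch_2(G)\cdot\omega^{m-2}=0$, then $G$ is locally free and has a moderate pluriharmonic metric.
\end{theorem}

\begin{definition}
A \emph{harmonic system} is a locally free logarithmic Higgs sheaf $G=\bigoplus_kG^k$ with $\theta(G^k)\subset\Omega^1_Y(\log B)\otimes G^{k-1}$, together with a moderate pluriharmonic metric for which the $G^k$ are orthogonal.
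\end{definition}

For a holomorphic $a$-form $w$ with values in $G\otimes M^{-1}$, we write $\rk w$ for the generic rank of the induced map $\wedge^aT_Y\otimes M\to G$.

\begin{lemma}\label{Lemma:Reduction}
Let $m\geq2$, let $(H,\nabla)$ be a vector bundle of rank $r$ with an integrable logarithmic connection with nilpotent residues, and let
\[
0\neq v\in H^0(Y,\Omega^a_Y(\log B)\otimes H\otimes M^{-1}).
\]
Suppose that on some nonempty open subset of $Y\setminus B$, on which $M$ is trivialized, $v$ and $\nabla v$ take values in a subbundle $E\subset H$ of rank $e$. Then there are a harmonic system $G$ of rank at most $r$, an integer $k$, and a section
\[
0\neq w\in H^0(Y,\Omega^a_Y(\log B)\otimes G^k\otimes M^{-1})\quad\text{with}\quad\rk w+\rk(\theta\wedge w)\leq e.
\]
\end{lemma}

The filtration in the proof is Simpson's \cite{Sim10}; see \cite[Theorem~5.5]{Lan14} and \cite{LSZ19} for projective manifolds. We include an argument that also covers the K\"ahler case.

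\begin{proof}
\textbf{Step 1: the filtration.}
For a subsheaf $S\subset H$ of rank $j$, the map $\det S\to\wedge^jH$ shows that $C\omega-c_1(S)$ is pseudo-effective, with $C$ independent of $S$. Pseudo-effective classes of bounded mass form a compact set. So only finitely many values of $\deg S$ lie above any given bound. Moreover, a saturated $\nabla$-invariant subsheaf has degree zero, since the connection on its determinant has no residues.

Consider the decreasing filtrations $(F^k)_{k\in\mathbb Z}$ by saturated subsheaves, with $F^k=H$ for $k\ll0$ and $F^k=0$ for $k\gg0$, such that $\nabla F^k\subset\Omega^1_Y(\log B)\otimes F^{k-1}$. A repeated term is $\nabla$-invariant, so $\sum_k\deg F^k$ has at most $r-1$ nonzero summands. Hence some filtration maximizes this sum, and we fix it. The connection induces a Higgs field $\theta$ on $\gr H=\bigoplus F^k/F^{k+1}$.

Let $I=\bigoplus I^k\subset\gr H$ be graded, saturated and $\theta$-invariant, and let $F'^{\,k+1}\subset F^k$ be the preimage of $I^k$. Then $F'$ is a filtration of the same kind, and
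\[
\textstyle\sum\deg F'^{\,k}=\sum\deg F^k+\deg I.
\]
Therefore $\deg I\leq0$.

\medskip\noindent
\textbf{Step 2: the metrics.}
Choose a maximal chain $0=S_0\subset\dots\subset S_l=\gr H$ of graded saturated $\theta$-invariant subsheaves of degree zero, and put $G_i=(S_i/S_{i-1})^{**}$. The leading terms of a $\theta$-invariant subsheaf of $G_i$ form a graded $\theta$-invariant subsheaf of the same rank and degree. Hence $G_i$ is stable of degree zero. By Theorem~\ref{Theorem:KH} and the Hodge index theorem,
\[
2\rk(G_i)\ch_2(G_i)\cdot\omega^{m-2}\leq c_1(G_i)^2\cdot\omega^{m-2}\leq0 .
\]
Taking a double dual adds an effective cycle to $\ch_2$, so
\[
\textstyle\sum_i\ch_2(G_i)\cdot\omega^{m-2}\geq\ch_2(H)\cdot\omega^{m-2}=0 .
\]
Thus equality holds throughout, and $c_1(G_i)=0$. So $G_i$ is locally free and has a moderate pluriharmonic metric $h$.

The orthogonality of the grading is standard, and we recall the reason. Let $|t|=1$, with $t$ not a root of unity, and let $g$ act by $t^k$ on $G_i^k$. The equations \eqref{Formula:Hitchin} are unchanged under $\theta\mapsto t\theta$, so $g^*h$ is also pluriharmonic. Put $\sigma=h^{-1}g^*h$. By \cite[Lemma~3.1]{Sim88}, applied on discs, $\log\tr\sigma$ is plurisubharmonic on $Y\setminus B$. As $\sigma$ is moderate, this function extends plurisubharmonically to $Y$ and is constant. The same lemma then shows that $\sigma$ is holomorphic and commutes with $\theta$. So $\sigma$ extends to $Y$, and it is scalar by stability. Hence $g$ is unitary, and $G_i$ is a harmonic system.

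\medskip\noindent
\textbf{Step 3: the section.}
Let $k$ be maximal such that $v$ takes values in $F^k$, and let $v_k\neq0$ be its image in $\gr^kH$. Then $\theta\wedge v_k$ is the image of $\nabla v$ in $\gr^{k-1}H$. At a general point $y$ of the given open set, these two forms take values in $\gr^kE_y$ and $\gr^{k-1}E_y$. So their ranks add up to at most $e$. Let $i$ be minimal such that $v_k$ takes values in $S_i$. We take $G=G_i$ and let $w$ be the image of $v_k$.
\end{proof}

\section{Proof of the main results}\label{Section:Proof}

\subsection{A criterion for bounding the numerical dimension}

We omit pullbacks of forms and functions from the notation.

\begin{proposition}\label{Proposition:Criterion}
Let $f:X\to Y$ be a surjective holomorphic map from a compact complex manifold of dimension $m+d$, such that $D=f^{-1}(B)$ has simple normal crossings. Let $0\leq q\leq m$, and let $\Psi$ be a moderate positive $(q+d,q+d)$-form on $X\setminus D$ with $\Psi\wedge\omega^{m-q}\not\equiv0$. Assume that
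\begin{equation}\label{Formula:Star}
\ddbar(e^\varphi\Psi)\geq(\alpha+\ddbar\varphi)\wedge e^\varphi\Psi
\end{equation}
for every smooth real function $\varphi$ on an open subset of $X\setminus D$. Then $\nd(M)\leq q$.
\end{proposition}

\begin{proof}
We may assume $q<m$. Fix $\varepsilon\in(0,1]$, take $\pi,\gamma,N,\psi$ from Lemma~\ref{Lemma:nd}, and put $V=\int\gamma^m$. Resolving the main component of $X\times_Y\widetilde Y$ gives $\widetilde f:\widetilde X\to\widetilde Y$ such that $\widetilde D=\widetilde f^{-1}(\operatorname{Supp}N)$ has simple normal crossings and $\widetilde X\setminus\widetilde D$ is a dense open subset of $X\setminus D$.

The form $\Psi$ is moderate along $\widetilde D$, and $e^\psi$ vanishes to positive order along every component of $\widetilde D$. Hence
\[
\mu=\widetilde f_*\bigl(e^\psi\Psi\wedge\omega^{m-q}\bigr)
\]
is a finite nonzero measure on $\widetilde Y$. It is absolutely continuous, because $\widetilde f$ is a submersion almost everywhere.

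\medskip\noindent
\textbf{Step 1: an integral inequality.}
Let $\phi$ be a smooth function on $\widetilde Y$ with $T=\gamma+\ddbar\phi>0$, and put $\varphi=\psi+\phi$. Outside $N$ we have $\alpha+\ddbar\varphi=T-\varepsilon\omega$.

Let $s$ be the canonical section of $\OO(\widetilde D)$, with a smooth norm. Put $\chi_j=\chi(j^{-1}\log\|s\|^2)$, where $\chi:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. The coefficients of $\ddbar\chi_j$ in logarithmic frames are $O(1/j)$. Since $\omega$ is closed, \eqref{Formula:Star} and Stokes' formula give
\[
\int_{\widetilde X}\chi_j\,(T-\varepsilon\omega)\wedge e^\varphi\Psi\wedge\omega^{m-q-1}
\leq\int_{\widetilde X}\ddbar\chi_j\wedge e^\varphi\Psi\wedge\omega^{m-q-1}=O(1/j).
\]
Let $\lambda_1\leq\dots\leq\lambda_m$ be the eigenvalues of $T$ with respect to $\omega$ outside $N$. Any $m-q$ of them have sum at least $\lambda_{m-q}$, so
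\[
(m-q)\,T\wedge\omega^{m-q-1}\geq\lambda_{m-q}\,\omega^{m-q}.
\]
Letting $j\to\infty$, we obtain by dominated convergence
\begin{equation}\label{Formula:Eigenvalue}
\int_{\widetilde Y}\lambda_{m-q}\,e^\phi\mu\leq m\varepsilon\int_{\widetilde Y}e^\phi\mu .
\end{equation}

\medskip\noindent
\textbf{Step 2: the choice of $\phi$.}
Choose smooth positive volume forms $\mu_j$ converging to $\mu$ in $L^1$. By the Aubin--Yau theorem \cite{Aub78,Yau78} there are smooth functions $\phi_j$ with
\[
\gamma+\ddbar\phi_j>0,\qquad(\gamma+\ddbar\phi_j)^m=e^{\phi_j}\mu_j .
\]
Put $a_j=\sup\phi_j$. After passing to a subsequence, $\phi_j-a_j$ converges almost everywhere to an integrable function $\phi_\infty$. Then
\[
Ve^{-a_j}=\int e^{\phi_j-a_j}\mu_j\longrightarrow\int e^{\phi_\infty}\mu>0 .
\]
So the $a_j$ are bounded, and $e^{\phi_j}(\mu_j-\mu)\to0$ in $L^1$. Taking $\phi=\phi_j$ with $j$ large, we have
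\begin{equation}\label{Formula:Close}
\int_{\widetilde Y}\bigl|T^m-e^\phi\mu\bigr|\leq V/4 .
\end{equation}

\medskip\noindent
\textbf{Step 3: the volume estimate.}
Let $Z=\{\lambda_{m-q}\leq8m\varepsilon\}$. By \eqref{Formula:Close} the mass of $e^\phi\mu$ is at most $2V$. By \eqref{Formula:Eigenvalue} its mass outside $Z$ is then at most $V/4$. Using \eqref{Formula:Close} again, we get $\int_ZT^m\geq V/2$. On $Z$ we have
\[
T^m\leq(8m\varepsilon)^{m-q}\lambda_{m-q+1}\cdots\lambda_m\,\omega^m\leq(8m\varepsilon)^{m-q}\binom mq\,T^q\wedge\omega^{m-q}.
\]
Since $T$ is cohomologous to $\gamma$, it follows that
\[
c_0\,\varepsilon^{m-\nd(M)}\leq V\leq2\binom mqC_0\,(8m\varepsilon)^{m-q}.
\]
Letting $\varepsilon\to0$ gives $\nd(M)\leq q$.
\end{proof}

The basic example is $\Psi=|u|^2$ for $u\in H^0(X,\Omega^p_X(\log D)\otimes f^*M^{-1})$. Write $\nabla'$ for the $(1,0)$-part of the Chern connection. As in \cite{Dem02},
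\begin{equation}\label{Formula:Demailly}
\ddbar|u|^2=|\nabla'u|^2+\alpha\wedge|u|^2 .
\end{equation}
Multiplying the metric of $f^*M$ by $e^{-\varphi}$ replaces $|u|^2$ by $e^\varphi|u|^2$ and $\alpha$ by $\alpha+\ddbar\varphi$. So \eqref{Formula:Star} holds. For $f=\mathrm{id}$ this recovers Theorem~\ref{Theorem:LMPQZ}.

\subsection{Forms with values in a harmonic system}

\begin{proposition}\label{Proposition:Hodge}
Let $G$ be a harmonic system, and let
\[
0\neq w\in H^0(Y,\Omega^a_Y(\log B)\otimes G^k\otimes M^{-1})\quad\text{with}\quad\theta\wedge w=0 .
\]
\begin{enumerate}
\item We have $\nd(M)\leq a+\rk G^k-1$.
\item If $\rk w=1$, then $\nd(M)\leq a$.
\item If $\rk w\leq2$ and $\rk G^{k+1}\leq1$, then $\nd(M)\leq a+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $Y\setminus B$ in unitary frames.

\medskip\noindent
\textbf{Step 1: a Bochner formula.}
Let $\beta=(\beta_{sl})$ be the matrix of $(1,0)$-forms representing $\theta:G^{k+1}\to\Omega^1_Y\otimes G^k$. Put
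\[
A=\image\,\beta\wedge\beta^*,\qquad\text{so that}\quad A_{st}=\sum_l\langle\beta_{sl},\beta_{tl}\rangle .
\]
This is a $(1,1)$-form with values in $\operatorname{End}G^k$, and $\nabla_hA=0$ by \eqref{Formula:Hitchin}. Its entries commute, so we may write $\det(I+tA)=\sum c_jt^j$. The $c_j$ are closed $(j,j)$-forms.

For a matrix $Q$ of $(j,j)$-forms and a $(b,0)$-form $x=(x_s)$ with values in $G^k\otimes M^{-1}$, put
\[
Q[x]=\sum_{s,t}Q_{st}\wedge\langle x_t,x_s\rangle .
\]
Let $Q$ be a polynomial in $A$ and the $c_i$, of bidegree $(j,j)$. Then $\nabla_hQ=0$. Write $\{x,x'\}=\sum x_s\wedge\overline{x'_s}$, and let $\Theta$ be the curvature of $G^k\otimes M^{-1}$. Since $\overline\partial w=0$,
\[
\partial\overline\partial\{Qw,w\}=(-1)^a\{Q\nabla'w,\nabla'w\}+\{Qw,\Theta w\}.
\]
By \eqref{Formula:Hitchin} and $\theta\wedge w=0$, we have $-\image\Theta w=(A+\alpha)w$. Multiplying by $\image^{a^2+1}$ and using $\overline{A_{st}}=A_{ts}$, we find
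\begin{equation}\label{Formula:Bochner}
\ddbar\,Q[w]=Q[\nabla'w]+(AQ)[w]+\alpha\wedge Q[w].
\end{equation}
This holds for every local metric on $M$, and $Q[w]$ is moderate. Hence Proposition~\ref{Proposition:Criterion}, with $f=\mathrm{id}$ and $\Psi=Q[w]$, shows that $\nd(M)\leq a+j$ as soon as
\begin{equation}\label{Formula:Conditions}
Q[x]\geq0\ \text{ for all } x,\qquad (AQ)[w]\geq0,\qquad Q[w]\not\equiv0 .
\end{equation}

\medskip\noindent
\textbf{Step 2: Newton polynomials.}
Put $Q_j=\sum_{i=0}^j(-1)^ic_{j-i}A^i$. Over any commutative ring one has the identities
\[
AQ_j=c_{j+1}I-Q_{j+1},\qquad
\tr(Q_jP)=\frac{d}{dt}\Big|_{t=0}\sum_{|J|=j+1}\det(A+tP)_{JJ},
\]
where $P$ is any square matrix of the same size as $A$.

For $J=\{s_1<\dots<s_i\}$ and column vectors $x^1,\dots,x^i$ of forms, set
\[
\Delta_J(x^1,\dots,x^i)=\sum_{\sigma\in\mathfrak S_i}\operatorname{sgn}(\sigma)\,x^1_{s_{\sigma(1)}}\wedge\dots\wedge x^i_{s_{\sigma(i)}} .
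\]
Let $\beta^l$ denote the $l$-th column of $\beta$. We take $P_{ts}=\langle x_t,x_s\rangle$, so that $\tr(Q_jP)=Q_j[x]$. We expand each determinant of size $i$ by the formula
\[
\det R=\frac1{i!}\sum_{\sigma,\tau}\operatorname{sgn}(\sigma\tau)\prod_{b=1}^iR_{\sigma(b)\tau(b)}
\]
and apply \eqref{Formula:Product}. The result is
\begin{equation}\label{Formula:Squares}
\begin{aligned}
c_j&=\frac1{j!}\sum_{|J|=j}\ \sum_{l_1,\dots,l_j}\bigl|\Delta_J(\beta^{l_1},\dots,\beta^{l_j})\bigr|^2,\\
Q_j[x]&=\frac1{j!}\sum_{|J|=j+1}\ \sum_{l_1,\dots,l_j}\bigl|\Delta_J(\beta^{l_1},\dots,\beta^{l_j},x)\bigr|^2 .
\end{aligned}
\end{equation}
Expansions of this kind go back to Bott and Chern \cite{BC65}. In particular $c_j\geq0$ and $Q_j[x]\geq0$, and $Q_j[x]=0$ for $j\geq\rk G^k$.

We have $Q_0[w]\not\equiv0$. Let $j_0\geq0$ be minimal with $Q_{j_0+1}[w]\equiv0$. Then
\[
(AQ_{j_0})[w]=c_{j_0+1}\wedge Q_0[w]\geq0 ,
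\]
so $Q_{j_0}$ satisfies \eqref{Formula:Conditions}. Hence
\begin{equation}\label{Formula:j0}
\nd(M)\leq a+j_0 .
\end{equation}
Since $j_0\leq\rk G^k-1$, this proves (1).

\medskip\noindent
\textbf{Step 3: sections of small rank.}
If $\rk w=1$, then at each point there is a unitary frame with $w_s=0$ for $s\geq2$. So $A[w]=A_{11}\wedge|w_1|^2\geq0$, and $Q=I$ satisfies \eqref{Formula:Conditions}. This proves (2).

In case (3), $\beta=(\beta_s)$ is a single column, which we take to be zero if $G^{k+1}=0$. Then
\[
(A^2)_{st}=\image\beta_s\wedge\Bigl(\sum_i\image\,\overline{\beta_i}\wedge\beta_i\Bigr)\wedge\overline{\beta_t}=-c_1\wedge A_{st}.
\]
Thus $Q=c_1I+A$ satisfies $AQ=0$. Moreover, by \eqref{Formula:Product},
\[
Q[x]=\frac12\sum_{s,t}|\beta_s\wedge x_t+\beta_t\wedge x_s|^2\geq0 .
\]
If $Q[w]\not\equiv0$, then \eqref{Formula:Conditions} holds and $\nd(M)\leq a+1$.

Otherwise $\beta_s\wedge w_t=-\beta_t\wedge w_s$ for all $s,t$. At a given point, choose a unitary frame with $w_s=0$ for $s\geq3$. Then $\beta_s\wedge w_t=0$ whenever $s\geq3$ or $t\geq3$. Among three distinct indices $i,s,t$, one is at least $3$, so $\beta_i\wedge\beta_s\wedge w_t=0$. By \eqref{Formula:Squares} we get $Q_2[w]\equiv0$. Hence $j_0\leq1$, and \eqref{Formula:j0} proves (3).
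\end{proof}

\subsection{Coefficients in a flat bundle}

Theorem~\ref{Main Theorem 1} is the first part of the following proposition. The second part is the refinement needed for Theorem~\ref{Main Theorem 2}.

\begin{proposition}\label{Proposition:Flat}
Let $(H,\nabla)$ be a vector bundle of rank $r$ on $Y$ with an integrable connection, logarithmic along $B$, whose residues have nonnegative rational eigenvalues. Let
\[
0\neq v\in H^0(Y,\Omega^a_Y(\log B)\otimes H\otimes M^{-1}).
\]
\begin{enumerate}
\item We have $\nd(M)\leq a+r-1$.
\item Suppose that $r\leq4$ and that, on some nonempty open subset of $Y\setminus B$ on which $M$ is trivialized, $v$ and $\nabla v$ take values in a subbundle of rank at most two. Then $\nd(M)\leq a+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Lemma:nd}(1), we may pull everything back by a surjection from a compact K\"ahler manifold. In particular we may assume $m\geq2$.

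We first make the residues nilpotent. The eigenvalues of the local monodromies are $\ell$-th roots of unity for some $\ell$. The monodromy group lies in $\mathrm{GL}_r(R)$ for a finitely generated ring $R\subset\CC$ containing $1/\ell$ and these roots of unity. Let $\mathfrak m\subset R$ be a maximal ideal. The field $R/\mathfrak m$ is finite, and the $\ell$-th roots of unity remain distinct in it. The kernel of the monodromy modulo $\mathfrak m$ defines a finite \'etale cover of $Y\setminus B$. By the Grauert--Remmert theorem and resolution of singularities, it extends to $g:Y'\to Y$, where $Y'$ is K\"ahler and $g^{-1}(B)$ has simple normal crossings.

Each local monodromy on $Y'$ is a product of commuting local monodromies on $Y$, and it is trivial modulo $\mathfrak m$. So it is unipotent. The residues of $g^*H$ have nonnegative eigenvalues, so $g^*H$ is contained in the Deligne extension. Replacing $H$ by that extension, we may assume that the residues are nilpotent.

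Now apply Lemma~\ref{Lemma:Reduction}, with $E=H$ in case (1). We obtain $G$, $k$ and $w$. Note that $\theta\wedge(\theta\wedge w)=0$.

(1) If $\theta\wedge w=0$, then Proposition~\ref{Proposition:Hodge}(1) gives $\nd(M)\leq a+r-1$. Otherwise we apply it to the $(a+1)$-form $\theta\wedge w$. Since $G^k\neq0$, this gives $\nd(M)\leq a+\rk G^{k-1}\leq a+r-1$.

(2) Here $\rk w+\rk(\theta\wedge w)\leq2$. If $\theta\wedge w\neq0$, this $(a+1)$-form has rank one, and we apply Proposition~\ref{Proposition:Hodge}(2) to it. Suppose that $\theta\wedge w=0$. Since $\rk G\leq4$, we have $\rk G^k\leq2$ or $\rk G^{k+1}\leq1$. We conclude by part (1) or part (3) of Proposition~\ref{Proposition:Hodge}, respectively.
\end{proof}

\subsection{Non-K\"ahler manifolds}

\begin{proof}[Proof of Theorem~\ref{Main Theorem 2}]
We use induction on $d=\dim X-\dim Y\in\{0,1,2\}$. Suppose that $p<\nd(M)$ and that
\[
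0\neq u\in H^0(X,\Omega^p_X(\log D)\otimes f^*M^{-1}).
\]

\medskip\noindent
\textbf{Step 1: reductions.}
Let $D_1$ be a component of $D$ with $f(D_1)=Y$. The residue of $u$ along $D_1$ is a logarithmic $(p-1)$-form on $D_1$ with values in $f^*M^{-1}$. It vanishes by induction, so $u$ has no pole along $D_1$. We may thus assume $f(D)\neq Y$.

By Lemma~\ref{Lemma:nd}(1), we may replace $Y$ by a K\"ahler resolution of the Stein factorization of $f$, and then modify $X$ and $Y$. So we may assume that $f$ has connected fibres, that it is a submersion over the complement of a simple normal crossing divisor $B$, and that $D=f^{-1}(B)$.

By the theorems of Remmert and Sard, there is an analytic set $\Sigma\subset B$ of codimension at least two in $Y$, containing the singular points of $B$, such that all strata of $D$ are submersive over $B\setminus\Sigma$. Near a point lying over $B\setminus\Sigma$ there are then coordinates in which $B=\{y_1=0\}$, $D=\{z_1\cdots z_l=0\}$, and $f$ is given by
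\begin{equation}\label{Formula:Monomial}
y_1=z_1^{k_1}\cdots z_l^{k_l},\qquad y_j=z_{l+j-1}\quad(2\leq j\leq m).
\end{equation}
In particular, logarithmic vector fields $\xi$ on $Y\setminus\Sigma$ lift, locally on $X$, to logarithmic vector fields $\widetilde\xi$.

Over $Y\setminus B$, filter $\Omega^\bullet_X$ by the subsheaves $\mathcal K^j=f^*\Omega^j_Y\wedge\Omega^{\bullet-j}_X$. Let $b$ be minimal such that $u$ lies in $\mathcal K^{p-b}\otimes f^*M^{-1}$. Then $0\leq b\leq\min\{p,d\}$, and $u$ has a nonzero leading term in
\[
f^*(\Omega^{p-b}_Y\otimes M^{-1})\otimes\Omega^b_{X/Y}.
\]

\medskip\noindent
\textbf{Step 2: the cases $b=d$ and $b=0$.}
If $b=d$, put $q=p-d$. The leading term is nonzero, so $|u|^2\wedge\omega^{m-q}\not\equiv0$. By \eqref{Formula:Demailly} and Proposition~\ref{Proposition:Criterion} we get $\nd(M)\leq p-d$, a contradiction.

If $b=0$, then $u=f^*v$ for a holomorphic section $v$ of $\Omega^p_Y\otimes M^{-1}$ on $Y\setminus B$, because the fibres are compact and connected. For logarithmic vector fields $\xi_i$ near a point of $B\setminus\Sigma$, the function
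\[
v(\xi_1,\dots,\xi_p)\circ f=u(\widetilde\xi_1,\dots,\widetilde\xi_p)
\]
is locally bounded. So $v$ is logarithmic on $Y\setminus\Sigma$, and hence on $Y$ by Hartogs' theorem. Proposition~\ref{Proposition:Criterion}, applied to $|v|^2$ on $Y$, gives $\nd(M)\leq p$. This is again a contradiction.

From now on $d=2$ and $b=1$.

\medskip\noindent
\textbf{Step 3: the first Betti number of the fibres.}
We use the following facts about a compact complex surface \cite[Section~IV.2]{BHPV04}. Holomorphic $1$-forms are closed, and $h^{1,0}=\lfloor b_1/2\rfloor$. If $b_1$ is odd, the intersection form is negative definite on real classes of type $(1,1)$.

Let $\mathcal E=f_*\Omega^1_{X/Y}$, a coherent sheaf on $Y$. Since $h^{1,0}$ is constant in smooth families, $\mathcal E$ restricts on $Y\setminus B$ to a vector bundle $E$ with fibres $H^0(X_y,\Omega^1_{X_y})$. Taking cohomology classes makes $E$ a holomorphic subbundle of $R^1f_*\CC\otimes\OO_{Y\setminus B}$.

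Suppose that the evaluation map $f^*\mathcal E\to\Omega^1_{X/Y}$ is not generically injective. Its image defines a meromorphic map over $Y$ from $X$ to a Grassmannian of quotients of $\mathcal E$. This map is not constant on a general fibre $X_y$, since otherwise a nonzero $1$-form on $X_y$ would vanish at every general point. Its image is projective over $Y$, so it has a K\"ahler resolution $Y'$, and $\dim Y'>\dim Y$. A modification of $X$ maps onto $Y'$ with relative dimension at most one. By Lemma~\ref{Lemma:nd}(1), this contradicts the induction hypothesis.

So the evaluation map is generically injective, and $h^{1,0}(X_y)\leq2$. If equality holds, then for general $y$ a basis $\eta_1,\eta_2$ satisfies $\eta_1\wedge\eta_2\not\equiv0$. The closed $(1,1)$-form $|\eta_1|^2+|\eta_2|^2$ then has positive self-intersection, so $b_1(X_y)$ is even. In all cases,
\begin{equation}\label{Formula:Ranks}
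\rk E\leq2\qquad\text{and}\qquad b_1(X_y)\leq4 .
\end{equation}

\medskip\noindent
\textbf{Step 4: the Gauss--Manin connection.}
Near a point of $B\setminus\Sigma$, consider the discs $\Delta$ on which $y_2,\dots,y_m$ are constant. By \eqref{Formula:Monomial}, Theorem~\ref{Theorem:Steenbrink} applies to $f^{-1}(\Delta)\to\Delta$. So $R^1f_*\CC$ has quasi-unipotent local monodromy. Let $(H,\nabla)$ be its Deligne extension. The leading term of $u$ is a nonzero section
\[
v\in H^0(Y\setminus B,\Omega^{p-1}_Y\otimes E\otimes M^{-1}).
\]

We claim that $v$ extends to a section of $\Omega^{p-1}_Y(\log B)\otimes H\otimes M^{-1}$ on $Y$. Trivialize $M$ near a point of $B\setminus\Sigma$, and take logarithmic vector fields $\xi_1,\dots,\xi_{p-1}$ there. Since $b=1$, the form $u$ vanishes when two of its arguments are vertical. So the relative logarithmic $1$-form $u(\widetilde\xi_1,\dots,\widetilde\xi_{p-1},\cdot\,)$ does not depend on the lifts, and it is defined near the whole fibre. It is relatively closed, because it is closed on each smooth fibre. By Theorem~\ref{Theorem:Steenbrink}, its class $v(\xi_1,\dots,\xi_{p-1})$ extends to a holomorphic section of $H|_\Delta$ on each of the discs $\Delta$. Hence its Laurent expansion in $y_1$, in a frame of $H$, has no negative terms. Thus $v$ extends across $B\setminus\Sigma$, and the claim follows from Hartogs' theorem.

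Finally, trivialize $M$ on a small open subset of $Y\setminus B$. There $du$ is a holomorphic $(p+1)$-form in $\mathcal K^{p-1}$. Its image in $f^*\Omega_Y^{p-1}\otimes\Omega^2_{X/Y}$ is, up to sign, the fibrewise differential of $v$, which is zero. So $du$ lies in $\mathcal K^p$. By the description of the Gauss--Manin connection in \cite{KO68}, the image of $du$ in $f^*\Omega^p_Y\otimes\Omega^1_{X/Y}$ represents $\nabla v$. Thus both $v$ and $\nabla v$ take values in $E$.

By \eqref{Formula:Ranks}, Proposition~\ref{Proposition:Flat}(2) applies with $a=p-1$. It gives $\nd(M)\leq p$, and this contradiction proves the theorem.
\end{proof}

\section{Applications and examples}\label{Section:Applications}

\begin{proof}[Proof of Corollary~\ref{Corollary:Universal}]
(1) Suppose that $\nd(M)\geq n-2$. Then $f$ has relative dimension at most two, and Theorem~\ref{Main Theorem 2} gives $\nd(M)\leq p$. Note that if the relative dimension is two, then $M$ is big and the base is projective.

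(2) Suppose that $k=\kappa(L)>\max\{p,n-3\}$. Choose $\ell>0$ and sections $s_0,\dots,s_k$ of $L^\ell$ such that $s_1/s_0,\dots,s_k/s_0$ are algebraically independent. Extracting $\ell$-th roots and resolving, we obtain a generically finite surjection $g:X'\to X$ from a compact complex manifold and sections $t_i$ of $g^*L$ with $t_i^\ell=g^*s_i$. We may assume that $D'=g^{-1}(D)$ has simple normal crossings and that $f=[t_0:\dots:t_k]:X'\to\PP^k$ is holomorphic. Then $f$ is surjective, and there are injections
\[
f^*\OO_{\PP^k}(1)\longrightarrow g^*L\longrightarrow\Omega^p_{X'}(\log D').
\]
This contradicts (1).

For $p\geq n-3$, both bounds are attained by the pullback of $K_Z$ to $Z\times\PP^{n-p}$, where $Z$ has dimension $p$ and ample canonical bundle. For $p<n-3$, see Example~\ref{Example:Three}.
\end{proof}

In particular, Theorem~\ref{Theorem:BS} holds on every compact complex manifold of dimension at most four. The next two examples show that the main theorems are sharp.

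\begin{example}\label{Example:Ball}
Let $S$ be the quotient of the ball $\mathbb B^{r-1}\subset\PP^{r-1}$ by a torsion-free cocompact lattice in $\mathrm{SU}(r-1,1)$; for $r=1$, let $S$ be a point. The standard representation defines a flat bundle $H$ of rank $r$ on $S$. The tautological line bundle descends to a subbundle $P\subset H$, and $P$ is ample because $P^r\simeq K_S$. Let $Z$ have dimension $p$ and ample canonical bundle. On $X=Z\times S$, the line bundle $L=K_Z\boxtimes P$ satisfies
\[
L\subset\Omega^p_X\otimes H,\qquad\nd(L)=p+r-1 .
\]
So Theorem~\ref{Main Theorem 1} fails for $p=\nd(L)-r+1$, even when $D=0$ and $L$ is ample.
\end{example}

\begin{example}\label{Example:Three}
Let $\Gamma\subset\mathrm{PGL}_2(\CC)$ be a cocompact lattice and $W=\mathrm{PGL}_2(\CC)/\Gamma$. The upper right entry of $dg\cdot g^{-1}$ is a nowhere vanishing holomorphic $1$-form $\eta$ on the threefold $W$.

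Let $M$ be any line bundle on $Y$, and let $t_{ij}$ be transition functions of $M^{-1}$ on an open cover $(U_i)$. Glue the products $U_i\times W$ by
\[
g_i=\begin{pmatrix}t_{ij}&0\\0&1\end{pmatrix}g_j .
\]
This gives a fibre bundle $f:X\to Y$ of relative dimension three. The derivative of $t_{ij}$ affects only the diagonal of $dg_i\cdot g_i^{-1}$, so $\eta_i=t_{ij}\eta_j$. Hence
\[
H^0(X,\Omega^1_X\otimes f^*M^{-1})\neq0 .
\]

Now let $1\leq p<n-3$. Take $Y=\PP^{n-p-2}$ and $M=\OO(1)$, and let $Z$ have dimension $p-1$ and ample canonical bundle. Then $X\times Z$ has dimension $n$, and $\Omega^p_{X\times Z}$ contains the pullback of the ample line bundle $M\boxtimes K_Z$ on the $(n-3)$-fold $Y\times Z$. So Theorem~\ref{Main Theorem 2} fails in degree $p$ in relative dimension three, and the bounds of Corollary~\ref{Corollary:Universal} are attained.
\end{example}

Our last example explains why, in Corollary~\ref{Corollary:Universal}(1), the numerical dimension is measured on a K\"ahler quotient.

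\begin{example}
Let $K$ be a number field with $s\geq2$ real embeddings $\sigma_1,\dots,\sigma_s$ and two complex places $\sigma_{s+1},\sigma_{s+2}$. By Dirichlet's theorem, the coordinates $x_i=\log|\sigma_i|$ for $i\leq s+1$ identify the totally positive units with a lattice in $\mathbb R^{s+1}$. Choose a hyperplane $x_{s+1}=\sum_{i\leq s}b_ix_i$ that is spanned by lattice vectors and has all $b_i>0$, and let $U$ be the group of totally positive units lying in it. Then
\[
X=(\mathbb H^s\times\CC^2)/(U\ltimes\OO_K)
\]
is an Oeljeklaus--Toma manifold \cite{OT05}, compact and of dimension $n=s+2$.

Write $(w,z)$ for the coordinates on $\mathbb H^s\times\CC^2$. The form $dz_1$ generates a subbundle $L\subset\Omega^1_X$. The formula $\|dz_1\|^2=\prod_i(\operatorname{Im}w_i)^{2b_i}$ defines an invariant metric on $L$, with curvature
\[
\sum_{i=1}^s\frac{b_i}{2(\operatorname{Im}w_i)^2}\,\image\,dw_i\wedge d\overline{w}_i .
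\]
This form is semipositive of constant rank $n-2>\max\{1,n-3\}$. So the bound of Corollary~\ref{Corollary:Universal} does not hold for the rank of a semipositive curvature form. We do not know the optimal bound for that rank.
\end{example}

\begin{thebibliography}{LMPQZ26}

\bibitem[Ara19]{Ara19} Donu Arapura, \textit{Kodaira--Saito vanishing via Higgs bundles in positive characteristic}, J. Reine Angew. Math. \textbf{755} (2019), 293--312.

\bibitem[Aub78]{Aub78} Thierry Aubin, \textit{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem[BHPV04]{BHPV04} Wolf Barth, Klaus Hulek, Chris Peters, and Antonius Van de Ven, \textit{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem[Bog78]{Bog78} Fedor Bogomolov, \textit{Holomorphic tensors and vector bundles on projective varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 1227--1287.

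\bibitem[BC65]{BC65} Raoul Bott and Shiing-Shen Chern, \textit{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. \textbf{114} (1965), 71--112.

\bibitem[Bou02a]{Bou02a} S\'ebastien Boucksom, \textit{C\^ones positifs des vari\'et\'es complexes compactes}, PhD thesis, Universit\'e Joseph Fourier, Grenoble, 2002.

\bibitem[Bou02b]{Bou02b} S\'ebastien Boucksom, \textit{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[BEGZ10]{BEGZ10} S\'ebastien Boucksom, Philippe Eyssidieux, Vincent Guedj, and Ahmed Zeriahi, \textit{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[Del70]{Del70} Pierre Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, Berlin, 1970.

\bibitem[Dem02]{Dem02} Jean-Pierre Demailly, \textit{On the Frobenius integrability of certain holomorphic $p$-forms}, in \textit{Complex geometry (G\"ottingen, 2000)}, Springer, Berlin, 2002, 93--98.

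\bibitem[EV86]{EV86} H\'el\`ene Esnault and Eckart Viehweg, \textit{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[Gra15]{Gra15} Patrick Graf, \textit{Bogomolov--Sommese vanishing on log canonical pairs}, J. Reine Angew. Math. \textbf{702} (2015), 109--142.

\bibitem[JL26]{JL26} Tianshu Jiang and Jiayu Li, \textit{Parabolic Bogomolov--Gieseker inequality and pluriharmonic metrics on regular parabolic Higgs sheaves over compact K\"ahler manifolds}, Preprint, arXiv:2608.23787 (2026).

\bibitem[KO68]{KO68} Nicholas Katz and Tadao Oda, \textit{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

\bibitem[LSZ19]{LSZ19} Guitang Lan, Mao Sheng, and Kang Zuo, \textit{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. \textbf{21} (2019), 3053--3112.

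\bibitem[Lan14]{Lan14} Adrian Langer, \textit{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. \textbf{19} (2014), 509--540.

\bibitem[LeP75]{LeP75} Joseph Le Potier, \textit{Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann. \textbf{218} (1975), 35--53.

\bibitem[LMPQZ26]{LMPQZ26} Zhi Li, Xiankui Meng, Kai Pang, Chenghao Qing, and Xiangyu Zhou, \textit{A logarithmic Bogomolov--Sommese vanishing theorem on compact K\"ahler manifolds}, Preprint, arXiv:2609.01965 (2026).

\bibitem[Moc06]{Moc06} Takuro Mochizuki, \textit{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem[Mou98]{Mou98} Christophe Mourougane, \textit{Versions k\"ahl\'eriennes du th\'eor\`eme d'annulation de Bogomolov}, Collect. Math. \textbf{49} (1998), 433--445.

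\bibitem[OT05]{OT05} Karl Oeljeklaus and Matei Toma, \textit{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005), 161--171.

\bibitem[SS85]{SS85} Bernard Shiffman and Andrew Sommese, \textit{Vanishing theorems on complex manifolds}, Progress in Mathematics \textbf{56}, Birkh\"auser, Boston, 1985.

\bibitem[Sim88]{Sim88} Carlos Simpson, \textit{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[Sim10]{Sim10} Carlos Simpson, \textit{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. \textbf{522} (2010), 183--206.

\bibitem[Ste76]{Ste76} Joseph Steenbrink, \textit{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Wu20]{Wu20} Xiaojun Wu, \textit{On a vanishing theorem due to Bogomolov}, Preprint, arXiv:2011.13751 (2020).

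\bibitem[Yau78]{Yau78} Shing-Tung Yau, \textit{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
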